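# A short proof that the Rademacher and Sobolev-to-Lipschitz properties tensorize

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dello Schiavo and Suzuki proved two tensorization theorems for quasi-regular strongly local Dirichlet spaces, one for the Rademacher property and one for the Sobolev-to-Lipschitz property. Their proofs rest on the theory of Cheeger energies and on the Ariyoshi–Hino short-time asymptotics. We prove both theorems from the basic calculus of energy measures. We need no carré du champ, and we obtain the full Sobolev-to-Lipschitz property of the product instead of its version for continuous functions. We also give a short proof of their theorem on weighted spaces.

## 1. Statement and context

A *space* is a complete separable metric space $(X,d)$ equipped with

- a Borel measure $m$ that is finite on balls and has full support (a standing convention in [DS]);
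- a quasi-regular strongly local Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(m)$.

Let $\mathcal F_{\rm loc}$ be the broad local domain and $\mu_f$ the energy measure of $f$; both are recalled in §2. Put
$$\mathbb L=\{f\in\mathcal F_{\rm loc}\cap L^\infty(m):\ \mu_f\le m\}.$$
The properties in question are the following.

- **(Rad)** Every bounded 1-Lipschitz function belongs to $\mathbb L$.
- **(SL)** Every $f\in\mathbb L$ has a 1-Lipschitz version.
- **(cSL)** Every continuous $f\in\mathbb L$ is 1-Lipschitz.

Allowing unbounded functions gives equivalent properties (see the end of §2).

The product of spaces $X_1,X_2$ carries the distance $d=(d_1^2+d_2^2)^{1/2}$, the measure $m=m_1\otimes m_2$ and the form
$$\mathcal E(u)=\int\mathcal E_1(u(\cdot,y))\,dm_2(y)+\int\mathcal E_2(u(x,\cdot))\,dm_1(x).\tag{1}$$
Its domain consists of those $u\in L^2(m)$ for which almost all sections lie in $\mathcal F_1$, respectively $\mathcal F_2$, and (1) is finite.

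**Theorem.** *Let $X_1,X_2$ be spaces.*

**(A)** *If both satisfy* (Rad), *so does their product.*

**(B)** *If both satisfy* (SL), *so does their product.*

In particular, if the factors have both properties, the intrinsic distance of the product form is $d$.

### Previous results

The best results I know in this generality are the two tensorization theorems of Dello Schiavo and Suzuki [DS].

Their Theorem 5.9 is (A) for forms with a carré du champ. The proof compares the form with a Cheeger energy, using a Girsanov transform and a theorem of Ambrosio, Erbar and Savaré [AES]. It then applies a tensorization theorem for relaxed gradients due to Ambrosio, Pinamonti and Speight [APS].

Their Theorem 5.10 has the hypothesis of (B) and the weaker conclusion (cSL). They obtain (SL) for Cheeger energies under doubling and Poincaré assumptions. The proof uses the theory of maximal functions in [DS0] and the integrated Varadhan formula of Ariyoshi and Hino [AH], which extends [HR]; see also [ERS]. For warped products with an interval, under other hypotheses, see Gigli and Han [GH].

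### What is new

Both statements are stronger than those of [DS], and the proofs use none of the results just listed.

The main observation is that (B) does not require Varadhan's formula. We need a heat lower bound only at *some* time $s\le T$, and the two factors may use *different* times, because slowing down one factor can only enlarge $\mathbb L$. This weak lower bound follows from testing the resolvent equation once. No parabolic compactness argument or Tauberian theorem is needed. Part (A) reduces to the fact that $\mathbb L$ is a lattice closed under bounded limits.

Several ingredients are classical, and we prove them in the form we use. Lemma 2 is the Davies–Gaffney estimate [D]. In Lemma 3, the logarithm of the resolvent goes back to Varadhan [V] and the test function to Moser [M]; weak limits of logarithmic transforms are used in [HR, AH]. The lattice argument is familiar from Rademacher theorems on a single space [FLW, DS0]. Monotonicity of the set distance in the form appears in [ERSZ].

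Section 5 reproves the weighted-space theorem of [DS]. The identification of $\mathcal E$ with a Cheeger energy, which [DS] obtains as a byproduct, is neither used nor reproved here.

## 2. Preliminaries

We write $\|\cdot\|$ for the $L^2$ norm, $\mathcal F_b=\mathcal F\cap L^\infty$, and $P_t=e^{-tH}$ for the semigroup. A *nest* is an increasing sequence of quasi-open sets that covers $X$ quasi-everywhere (q.e.). A function lies in $\mathcal F_{\rm loc}$ if, on each set of some nest, it agrees a.e. with an element of $\mathcal F$. Against energy measures we always use quasi-continuous versions.

We use the following standard facts.

**(S1) Calculus** ([K, §§4–5], [CF, §4.3]). The space $\mathcal F_{\rm loc}$ is an algebra and a lattice, and contains the constants. The energy measures $\mu_{u,v}$, with $\mu_u=\mu_{u,u}$, charge no polar set and obey the Leibniz rule, the chain rule and the Cauchy–Schwarz inequality. Moreover $\mu_1=0$, $\mu_u=\mu_v$ on $\{u=v\}$, and $\mathcal E(u,v)=\mu_{u,v}(X)$ for $u,v\in\mathcal F$. (The normalization with a factor $1/2$ rescales all forms alike and does not affect the Theorem.)

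**(S2) Potential theory** ([K, §3], [CF, §3.3]). For any nest, the elements of $\mathcal F_b$ that vanish outside some set of the nest are dense in $\mathcal F$. For every open $U$ there is $h_U\in\mathcal F$ with $0\le h_U\le1$ and $\{h_U>0\}=U$ q.e. One may take the 1-resolvent of the part of $\mathcal E$ on $U$, applied to a strictly positive $L^2$ function bounded by 1.

**(S3) Products** ([BH, §V.2]). The form (1) is a strongly local Dirichlet form with semigroup $P^1_t\otimes P^2_t$, and $\mathcal F_1\otimes\mathcal F_2$ is dense in its domain. Taking products of compact sets and of quasi-continuous functions then shows that it is quasi-regular. Thus a product of spaces is a space.

Fix the cut-offs $\chi_k=1\wedge kh_X$. They equal 1 on the sets $V_k=\{h_X>1/k\}$, which form a nest.

Let $\mathcal C\subset\mathcal F_b$ be the countable family of functions $1\wedge kh_U$, where $k\in\mathbb N$ and $U$ ranges over a countable base closed under finite unions. For $f\in\mathcal F_{\rm loc}$,
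$$\int\eta^2\,d\mu_f\le\|\eta\|^2\ \text{ for all }\eta\in\mathcal C\quad\Longrightarrow\quad\mu_f\le m.\tag{2}$$
Indeed, letting $k\to\infty$ gives $\mu_f(U)\le m(U)$ on the base, hence on all open sets, and $m$ is outer regular.

The Leibniz rule gives $\mu_{fu}-\mu_{f^2u,u}=u^2\mu_f$. Hence, if $f\in\mathcal F_{\rm loc}$ and $u,fu,f^2u\in\mathcal F$,
$$\int u^2\,d\mu_f=\mathcal E(fu)-\mathcal E(f^2u,u).\tag{3}$$

Call a bounded function $f$ a *multiplier* if $f\mathcal F\subset\mathcal F$. If merely $f\mathcal F_b\subset\mathcal F$, then already $f\in\mathcal F_{\rm loc}$, since $f=f\chi_k$ on $V_k$.

**Lemma 1.** (a) *Every $f\in\mathbb L$ is a multiplier, and*
$$\mathcal E(fu)\le2\|f\|_\infty^2\,\mathcal E(u)+2\|u\|^2\qquad(u\in\mathcal F).$$

(b) *Let $w_n$ be uniformly bounded, with $w_n\mathcal F_b\subset\mathcal F$ and $w_n\to w$ weak-star in $L^\infty$. If*
$$\limsup_n\int\eta^2\,d\mu_{w_n}\le\|\eta\|^2\qquad(\eta\in\mathcal F_b),$$
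*then $w\in\mathbb L$.*

(c) *The supremum and infimum of a uniformly bounded sequence in $\mathbb L$ belong to $\mathbb L$.*

*Proof.* (a) Choose a nest $(G_k)$ and $f_k\in\mathcal F_b$ with $f=f_k$ on $G_k$. If $u\in\mathcal F_b$ vanishes outside $G_k$, then $fu=f_ku\in\mathcal F$, and the Leibniz rule gives the estimate. Such $u$ are dense and $\mathcal E$ is closed, so (a) follows.

(b) By the Leibniz rule, $(\chi_kw_n)_n$ is bounded in $\mathcal F$. It therefore converges weakly in $\mathcal F$ to $\chi_kw$, so $w\in\mathcal F_{\rm loc}$. For $\eta\in\mathcal F_b$, the nonnegative quadratic form $v\mapsto\int_{V_k}\eta^2d\mu_v$ is continuous on $\mathcal F$, hence weakly lower semicontinuous. By locality,
$$\int_{V_k}\eta^2\,d\mu_w\le\liminf_n\int_{V_k}\eta^2\,d\mu_{w_n}\le\|\eta\|^2.$$
Let $k\to\infty$ and apply (2).

(c) By locality, $\mathbb L$ is closed under finite maxima and minima. Pass to the limit using (a) and (b). ∎

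## 3. Heat estimates on one space

Fix Borel sets $A,B$ of finite positive measure. Define
$$\delta=\delta(A,B)=\sup\{r\ge0:\ \text{some } f\in\mathbb L \text{ has } f\le0\text{ a.e. on }A\text{ and } f\ge r\text{ a.e. on }B\},$$
$$p(t)=\int_BP_t1_A\,dm.$$

**Lemma 2.** *For all $t>0$, $\ p(t)\le\sqrt{m(A)m(B)}\;e^{-\delta^2/(4t)}$.*

*Proof.* Take $f,r$ as in the definition of $\delta$, and let $\psi=e^{\lambda f}$ with $\lambda\ge0$. Then $\mu_\psi\le\lambda^2\psi^2m$. So $\psi$ is a constant multiple of an element of $\mathbb L$, and hence a multiplier. For $u_t=P_t1_A$, identity (3) gives
$$\frac12\frac d{dt}\|\psi u_t\|^2=-\mathcal E(\psi^2u_t,u_t)\le\int u_t^2\,d\mu_\psi\le\lambda^2\|\psi u_t\|^2.$$
Therefore
$$p(t)\le\|\psi u_t\|\,\|\psi^{-1}1_B\|\le\sqrt{m(A)m(B)}\,e^{\lambda^2t-\lambda r}.$$
Choose $\lambda=r/(2t)$ and optimize over $r$. ∎

**Lemma 3.** *If $r>\delta$, then for all large $\lambda$,*
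$$\lambda^2\int_0^\infty e^{-\lambda^2t}p(t)\,dt\ge e^{-\lambda r}.$$

*Proof.* Put
$$u=\lambda^2(\lambda^2+H)^{-1}1_A,\qquad\varepsilon=e^{-\lambda r},\qquad w_\lambda=-\lambda^{-1}\log(u+\varepsilon).$$
The claim is that $\int_Bu\,dm\ge\varepsilon$. Suppose it fails along a sequence $\lambda\to\infty$.

We have $u\in\mathcal F$ and $0\le u\le1$. Thus $-\lambda^{-1}\log2\le w_\lambda\le r$, and both $w_\lambda$ and $1/(u+\varepsilon)$ lie in $\mathbb R+\mathcal F_b$. Along a subsequence, $w_\lambda$ converges weak-star to some $w\le r$.

Let $\eta\in\mathcal F_b$ and $J=\int\eta^2d\mu_{w_\lambda}<\infty$. Test the resolvent equation with $v=\eta^2/(u+\varepsilon)$. By the chain and Leibniz rules,
$$-\lambda^2J-2\lambda\int\eta\,d\mu_{w_\lambda,\eta}=\mathcal E(u,v)=\lambda^2\int(1_A-u)v\,dm\ge-\lambda^2\|\eta\|^2.$$
Cauchy–Schwarz gives $J\le\|\eta\|^2+\lambda^{-1}(J+\mathcal E(\eta))$. Hence $\limsup J\le\|\eta\|^2$, and $w\in\mathbb L$ by Lemma 1(b).

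Since $u\to1_A$ in $L^2$, we have $w_\lambda\to0$ in measure on $A$. So $w=0$ a.e. on $A$. On $B$, Jensen's inequality and $\int_Bu\,dm<\varepsilon$ give
$$\frac1{m(B)}\int_Bw_\lambda\,dm\ge r-\frac1\lambda\log\Big(1+\frac1{m(B)}\Big).$$
As $w\le r$, this forces $w=r$ a.e. on $B$. Then $\delta\ge r$, a contradiction. ∎

**Lemma 4.** *If $R>\delta$, then for every small $T>0$ there is $s\in(0,T]$ with $p(s)\ge e^{-R^2/(4T)}$.*

*Proof.* Suppose that $p<e^{-R^2/(4T)}$ on $(0,T]$. Put $\lambda=R/(2T)$ and $C=1\vee\sqrt{m(A)m(B)}$. We claim that
$$e^{-\lambda^2t}p(t)\le Ce^{-(R^2+\delta^2)/(4T)}\qquad\text{for all }t>0.\tag{4}$$
Write $t=\sigma T$, so that $\lambda^2t=R^2\sigma/(4T)$. If $\delta^2/R^2\le\sigma\le1$, then (4) follows from our supposition. For all other $\sigma$ it follows from Lemma 2, because
$$R^2\sigma+\frac{\delta^2}\sigma-R^2-\delta^2=\frac{(\sigma-1)(R^2\sigma-\delta^2)}\sigma\ge0.$$

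Use (4) for $t\le2T$, and $p\le C$ for $t>2T$. This gives
$$\lambda^2\int_0^\infty e^{-\lambda^2t}p(t)\,dt\le C(\lambda R+1)\,e^{-\lambda r'},\qquad r'=\frac{R^2+\delta^2}{2R}>\delta.$$
For small $T$ this contradicts Lemma 3, applied with a fixed $r\in(\delta,r')$. ∎

## 4. Products

In this section, symbols without an index refer to $X_1\times X_2$.

**Lemma 5.** (a) *If $g_i\in\mathbb L_i$ and $a^2+b^2\le1$, then $(x,y)\mapsto ag_1(x)+bg_2(y)$ belongs to $\mathbb L$.*

(b) *If $f\in\mathbb L$, then almost all its sections belong to $\mathbb L_1$, respectively $\mathbb L_2$.*

(c) *Replacing $\mathcal E_i$ by $a_i\mathcal E_i$, with $0<a_i\le1$, can only enlarge $\mathbb L$.*

*Proof.* Let $f$ be a multiplier on the product. Then $f\cdot(\chi_k\otimes h_{X_2})\in\mathcal F$ for all $k$, where $\chi_k$ are the cut-offs of $X_1$. So $f(\cdot,y)\in\mathcal F_{1,\rm loc}$ for a.e. $y$, and likewise in the other variable.

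For $u\in\mathcal F$, apply (3) on the product and on almost every section. By (1),
$$\int u^2d\mu_f=\int\!\Big(\int u(\cdot,y)^2\,d\mu^1_{f(\cdot,y)}\Big)dm_2(y)+\int\!\Big(\int u(x,\cdot)^2\,d\mu^2_{f(x,\cdot)}\Big)dm_1(x).\tag{5}$$
The inner integrals use quasi-continuous versions on the factors. They are measurable in the remaining variable by (3).

(a) The function is a multiplier by (1) and Lemma 1(a). For it, the right side of (5) is at most $(a^2+b^2)\|u\|^2$. Apply (2).

(b) Take $u=\eta\otimes v$ in (5), with $\eta\in\mathcal C_1$ and $v\in\mathcal F_2$. Dropping the last term gives
$$\int v(y)^2\Big(\int\eta^2\,d\mu^1_{f(\cdot,y)}\Big)dm_2(y)\le\|\eta\|^2\|v\|^2.$$
By density and Fatou's lemma, this holds for all $v\in L^2(m_2)$. So the inner integral is at most $\|\eta\|^2$ for a.e. $y$. Since $\mathcal C_1$ is countable, (2) gives $f(\cdot,y)\in\mathbb L_1$ for a.e. $y$. The other variable is symmetric.

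(c) The domain $\mathcal F$ does not change, so each $f\in\mathbb L$ remains a multiplier. The two nonnegative terms on the right of (5) are multiplied by $a_1$ and $a_2$, so their sum stays at most $\|u\|^2$. Apply (2) to the new form. ∎

### Proof of (A)

Let $f$ be bounded and 1-Lipschitz. After adding a constant, $0\le f\le M$. Choose a dense sequence $z_j=(x_j,y_j)$ in the product and a dense sequence $(a_l,b_l)$ in the unit circle. Set
$$\rho_j(x,y)=\sup_l\Big[a_l\big(M\wedge d_1(x,x_j)\big)+b_l\big(M\wedge d_2(y,y_j)\big)\Big].$$
By (Rad) on the factors, Lemma 5(a) and Lemma 1(c), we have $\rho_j\in\mathbb L$.

The supremum is the Euclidean norm of the pair of truncated distances, so $M\wedge d(\cdot,z_j)\le\rho_j\le d(\cdot,z_j)$. It follows that
$$f=\inf_j\big(f(z_j)+\rho_j\big).$$
Lemma 1(c) gives $f\in\mathbb L$. ∎

### Proof of (B)

**Step 1: rectangles.** Let $A_i,B_i\subset X_i$ have finite positive measure, and put $A=A_1\times A_2$ and $B=B_1\times B_2$. We show that
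$$\delta(A,B)^2\le\delta_1(A_1,B_1)^2+\delta_2(A_2,B_2)^2.\tag{6}$$
We may assume that the right side is finite. Let $R_i>\delta_i(A_i,B_i)$. For small $T$, Lemma 4 gives times $s_i\in(0,T]$ with $p_i(s_i)\ge e^{-R_i^2/(4T)}$.

Consider the product of the slowed forms $(s_i/T)\mathcal E_i$. Its semigroup at time $T$ is $P^1_{s_1}\otimes P^2_{s_2}$. By Lemma 5(c), its set distance between $A$ and $B$ is at least $\delta(A,B)$. Lemma 2 for this form yields
$$e^{-(R_1^2+R_2^2)/(4T)}\le p_1(s_1)\,p_2(s_2)\le\sqrt{m(A)m(B)}\;e^{-\delta(A,B)^2/(4T)}.$$
Letting $T\to0$ gives $\delta(A,B)^2\le R_1^2+R_2^2$, which proves (6).

**Step 2: a continuous version.** Let $f\in\mathbb L$. By Lemma 5(b) and (SL) on the factors, almost every section of $f$ has a 1-Lipschitz version. Changing one coordinate at a time and using Fubini's theorem, we get
$$|f(z)-f(z')|\le\sqrt2\,d(z,z')\qquad\text{for a.e. }(z,z').$$
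Since $m$ has full support, there is a dense sequence $(z_j)$ such that, for each $j$, this holds with $z'=z_j$ for a.e. $z$. Then $\inf_j\big(f(z_j)+\sqrt2\,d(\cdot,z_j)\big)$ is a continuous version of $f$. We use this version from now on.

**Step 3: the sharp constant.** Let $z=(x_1,x_2)$ and $z'=(x_1',x_2')$, and let $0<r<f(z')-f(z)$. Choose small open balls $A_i\ni x_i$ and $B_i\ni x_i'$. By continuity, after subtracting a constant, $f\le0$ on $A_1\times A_2$ and $f\ge r$ on $B_1\times B_2$. Thus $r\le\delta(A,B)$.

On the other hand, (SL) gives $\delta_i(A_i,B_i)\le d_i(x_i,x_i')$, because an a.e. bound for a continuous function on an open set holds everywhere on that set. By (6), $r\le d(z,z')$. Hence $f$ is 1-Lipschitz. ∎

## 5. Weighted spaces

The proof of Lemma 1(a) uses no metric, so it applies to any quasi-regular strongly local form. It also yields the weighted-space theorem [DS, Corollary 4.4].

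**Proposition.** *Let $\mathcal E,\mathcal E'$ be quasi-regular strongly local Dirichlet forms on $L^2(m)$ and $L^2(\theta m)$, over the same topological space, with carré du champ operators $\Gamma,\Gamma'$. Assume that:*

- *a linear space $\mathcal D$ is dense in both $\mathcal F$ and $\mathcal F'$, and $\Gamma=\Gamma'$ on $\mathcal D$;*
- *$(E_k)$ and $(G_k)$ are nests for both forms, and $\theta,\theta^{-1}$ are essentially bounded on each $G_k$;*
- *there are $\varrho_k\in\mathcal D$ with $1_{E_k}\le\varrho_k\le1_{G_k}$ a.e.*

*Then $\mathbb L=\mathbb L'$, and $\Gamma=\Gamma'$ on this set.*

The two measures have the same null sets. It follows that the forms have the same intrinsic distance, and the same Rademacher and Sobolev-to-Lipschitz properties for any extended pseudo-distance, since all of these are determined by $\mathbb L$.

*Proof.* Let $f\in\mathbb L'$; we may assume $0\le f\le M$. Fix $k$. By Lemma 1(a), $v=f\varrho_k\in\mathcal F'$. Choose $v_n\in\mathcal D$ converging to $v$ in $\mathcal F'$, and put
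$$g_n=v_n^+\wedge M\varrho_k\in\mathcal F\cap\mathcal F'.$$
Lattice operations are continuous in a Dirichlet space, so $g_n\to v$ in $\mathcal F'$.

Let $g$ be one of the functions $g_n$ or $g_n-g_l$. There is a finite measurable partition on each piece of which $g$ agrees with an element of $\mathcal D$. By locality, $\Gamma(g)=\Gamma'(g)$. Moreover, $g$ and $\Gamma(g)$ vanish outside $G_k$, and the two measures are comparable on $G_k$.

Hence $(g_n)$ is also Cauchy in $\mathcal F$. So $v\in\mathcal F$ and $\Gamma(v)=\Gamma'(v)$. Since $v=f$ on $E_k$ and $k$ is arbitrary, $f\in\mathcal F_{\rm loc}$ and $\Gamma(f)=\Gamma'(f)\le1$. The reverse inclusion is symmetric. ∎

### Remark on unbounded functions (supplement to §2)

Let $f^{(n)}=(-n)\vee f\wedge n$ on a space. If (Rad) holds and $f$ is 1-Lipschitz, then $f$ agrees with $\chi_nf^{(n)}\in\mathcal F$ on the nest $V_n\cap\{|f|<n\}$. So $f\in\mathcal F_{\rm loc}$ and $\mu_f\le m$.

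If (SL) holds and $f\in\mathcal F_{\rm loc}$ has $\mu_f\le m$, then $f^{(n)}\in\mathbb L$. The 1-Lipschitz versions of the $f^{(n)}$ converge on a dense set, hence everywhere, to a 1-Lipschitz version of $f$. The same truncation argument applies to (cSL).
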